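\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}{Example}

\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Irreducible Specht modules at $q=-1$]{The irreducible Specht modules of the Hecke algebras at $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible Specht modules for the Iwahori--Hecke algebras of the symmetric groups with parameter $q=-1$, over an arbitrary field. This is the one value of $q$ for which the classification was incomplete. In characteristic zero the answer was conjectured by Fayers and Mathas, and Fayers and Lyle showed that the modules outside the conjectured list are reducible. We prove that the modules on the list are irreducible. In characteristic $p$, those labeled by doubly singular partitions stay irreducible exactly when no hook length is divisible by $2p$.

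The proof moves a Specht module between the ends of $i$-strings until its diagram is a rectangle. As an application, we make a finiteness theorem of Fayers sharp: in characteristic $p$ the largest doubly singular partition with an irreducible Specht module has size $2p^2-3p+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $p$, where we write $p=\infty$ for characteristic zero. For $q\in F^\times$, the Iwahori--Hecke algebra $\cH_{F,q}(S_n)$ has a \textbf{Specht module} $S^\la$ for each partition $\la$ of $n$. When the algebra is semisimple these are its irreducible modules. It is a basic problem to decide which of them are irreducible in general.

For $q\neq-1$ the answer was conjectured by James and Mathas, and was established in work of James and Mathas \cite{JM1}, Lyle \cite{L1}, \cite{L2} and Fayers \cite{F1}, \cite{F2}. For $q=-1$, the criterion of \cite{JM1} covers the partitions $\la$ such that $\la$ or its conjugate $\la'$ has distinct parts. The remaining partitions are called \textbf{doubly singular}. If $p=2$, the only one of them with an irreducible Specht module is $(2^2)$ \cite{JM2}. For other fields there are many more.

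In characteristic zero, Fayers and Mathas conjectured that a doubly singular $\la$ has an irreducible Specht module if and only if $\la$ or $\la'$ belongs to an explicit family, the \textbf{FM-partitions} (Definition \ref{FM}). Fayers and Lyle proved the necessity of this condition \cite{FL1}, \cite{FL2}. For finite $p$, Fayers \cite{F3} proved that only finitely many doubly singular partitions have irreducible Specht modules. To our knowledge, the sufficiency of the condition in characteristic zero, and the determination of this finite set for a general odd prime, have remained open.

Our approach is modeled on that of Leabovich and Schaps \cite{LS}. Extending work of Scopes \cite{Sc}, they compare the spin blocks at the two ends of a maximal $i$-string, iterate the corresponding reflections to reach a block of small rank, and deduce a sharp bound. We apply the same reflections to one module at a time. The use of such moves to study irreducibility goes back to \cite{BK} and occurs in \cite{F2}, \cite{FL2}. They do not suffice here, because some of the modules which we meet lie in the interior of their strings. To pass these points we use an identity for the Jantzen--Schaper sum which is special to $q=-1$.

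In \S2 we fix notation and quote the results which we need. In \S3 we carry out the combinatorial reduction of FM-partitions to rectangles. In \S4 we evaluate the Jantzen--Schaper sum. In \S5 we treat rectangles by means of the Steinberg module, and prove the following.

\begin{thm*}
Let $q=-1$ and let $\la$ be doubly singular. Then $S^\la$ is irreducible if and only if $\la$ or $\la'$ is an FM-partition and no hook length of $\la$ is divisible by $2p$.
\end{thm*}

The second condition is empty for $p=\infty$, so the theorem contains the conjecture of Fayers and Mathas. The new part is the ``if'' direction. The other direction is deduced from the reducibility theorems cited above. Together with those results, the theorem completes the classification of irreducible Specht modules for all $F$ and $q$. In \S6 we find, for each prime $p$, the largest partition which occurs in it.

\section{Definitions and notation}

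\subsection{Specht modules}
From now on $q=-1$ and $\cH_n=\cH_{F,-1}(S_n)$, with generators satisfying $(T_k-q)(T_k+1)=0$. Every field splits $\cH_n$, so we may assume that $F$ is algebraically closed. We use the Specht modules of Dipper and James, written as left modules, and $[M]$ denotes the class of $M$ in the Grothendieck group.

A partition is \textsl{strict} if its nonzero parts are distinct. The \textsl{residue} of the node $(r,k)$ is $k-r$ modulo $2$, and a node of residue $i$ is an \textsl{$i$-node}. The hook length of $(r,k)$ is $h(r,k)$. Facts (S1)--(S3) below can be found in \cite{DJ1}, \cite{DJ2}, \cite{M}. For (S4), see \cite{G} or \cite[\S\S5,7]{CR}.

\begin{itemize}
\item[(S1)] If $\kappa$ is strict then $S^\kappa$ has a simple head $D^\kappa$. These are all the simple modules, and they are self-dual. If $D^\kappa$ is a composition factor of $S^\la$, then $\kappa$ dominates $\la$, so $\kappa$ has no more parts than $\la$.
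\item[(S2)] The module $S^{\la'}$ is the dual of $S^\la$, twisted by an automorphism of $\cH_n$.
\item[(S3)] The restriction of $S^\la$ to $\cH_{n-1}$ is filtered by the modules $S^{\la-A}$, where $A$ runs over the removable nodes. If $A$ is the highest removable node, then the standard generator $z_\la$ of $S^\la$ generates an $\cH_{n-1}$-submodule isomorphic to $S^{\la-A}$, with $z_\la$ corresponding to $z_{\la-A}$.
\item[(S4)] Restriction and induction decompose as $e_0\oplus e_1$ and $f_0\oplus f_1$. These functors are exact, $e_i[S^\la]$ is the sum of the $[S^{\la-A}]$ over the removable $i$-nodes, and $f_i[S^\la]$ is the sum of the $[S^{\la+A}]$ over the addable $i$-nodes. If $D$ is simple and $r$ is maximal with $e_i^rD\ne0$, then $e_i^r[D]$ is $r!$ times the class of a simple module. The same holds for $f_i$.
\end{itemize}

\subsection{The abacus and the Scopes involutions}
Let $\la^{-i}$ be obtained from $\la$ by removing all removable $i$-nodes, and $\la^{+i}$ by adding all addable $i$-nodes. These are the two ends of the $i$-string through $\la$. The \textsl{Scopes involution} $K_i$ performs both operations simultaneously. If $\la$ has no addable $i$-node, then $\la$ is itself an end of its string, $K_i(\la)=\la^{-i}$, and $(\la^{-i})^{+i}=\la$. The next lemma is well known.

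\begin{lem}\label{ends}
If $S^\la$ is irreducible, then so are $S^{\la^{-i}}$ and $S^{\la^{+i}}$.
\end{lem}

\begin{proof}
If $\la$ has $r$ removable $i$-nodes, then $e_i^r[S^\la]=r!\,[S^{\la^{-i}}]$ and $e_i^{r+1}[S^\la]=0$. Now apply (S4). The argument for $f_i$ is the same.
\end{proof}

Suppose that $\la$ has at most $N$ parts. Its \textsl{beads} are the numbers
\[\be_r=\la_r+N-r,\qquad 1\le r\le N,\]
and the other nonnegative integers are its \textsl{gaps}. The following dictionary will be used throughout.
\begin{itemize}
\item The hook lengths are the differences $x-y$, where $x$ is a bead and $y<x$ is a gap.
\item The removable nodes correspond to the beads $x$ such that $x-1$ is a gap. The residue of the node is $x-N$.
\item The addable nodes correspond to the gaps $y$ such that $y=0$ or $y-1$ is a bead. The residue of the node is $y-N$.
\end{itemize}

\subsection{FM-partitions}

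\begin{defn}\label{FM}\cite{FL2}
Let $\la$ be doubly singular. Let $a$ be maximal with $\la_a-\la_{a+1}\ge2$, let $b$ be maximal with $\la_b=\la_{b+1}\geq1$, and let $a+c$ be the number of parts of $\la$. Then $\la$ is an \textsl{FM-partition} if the following hold.
\begin{itemize}
\item[(F1)] $\la_r-\la_{r+1}\le1$ for all $r\ne a$.
\item[(F2)] $\la_b\ge a-1\ge b$.
\item[(F3)] $\la_1>\dots>\la_c$.
\item[(F4)] If $c>0$, all addable nodes have the same residue. If $c=0$, all addable nodes outside the first row and the first column have the same residue.
\end{itemize}
\end{defn}

By (F1) and (F2), the last $c$ parts of an FM-partition are $c,c-1,\dots,1$. We will quote two reducibility theorems.

\begin{thm}\label{FLthm}\cite{FL2}
Let $\la$ be doubly singular. If neither $\la$ nor $\la'$ is an FM-partition, then the Specht module $S^\la$ of $\cH_{\mathbb C,-1}(S_n)$ is reducible.
\end{thm}

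\begin{thm}\label{JMthm}\cite{F1}, \cite{L2}
Let $\zeta\in\mathbb C$ be a primitive $e$-th root of unity, with $e>2$. Suppose that some node of $\la$ has hook length divisible by $e$, and that its row and its column each contain a node whose hook length is not divisible by $e$. Then the Specht module $S^\la$ of $\cH_{\mathbb C,\zeta}(S_n)$ is reducible.
\end{thm}

\section{Reduction along strings}

We first use Scopes involutions to remove the staircase at the bottom of an FM-partition. For this we express (F2) in terms of beads.

\begin{lem}\label{sum}
Suppose that $b<a\le N$, that $\la_b=\la_{b+1}$, and that $\la_r-\la_{r+1}=1$ for $b<r<a$. Then the least even number and the least odd number among $\be_1,\dots,\be_a$ have sum $2\la_b+2(N-a)+1$.
\end{lem}

\begin{proof}
We have $\be_b-\be_{b+1}=1$, and $\be_r-\be_{r+1}=2$ for $b<r<a$. So the two numbers are $\be_b=\la_b+N-b$ and $\be_a=\be_b-2(a-b)+1$.
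\end{proof}

\begin{lem}\label{scopes}
Let $\la$ be an FM-partition with $c>0$, and let $i$ be the residue for which $\la$ has no addable node. Then $\mu=K_i(\la)$ is an FM-partition, with $a$ unchanged and $c$ replaced by $c-1$. Moreover $\la=\mu^{+i}$, and $\la$ and $\mu$ have the same even hook lengths.
\end{lem}

\begin{proof}
We use $N=a+c$ beads for both partitions. The beads of $\la$ are $1,3,\dots,2c-1$ and the elements of $C=\{\be_1,\dots,\be_a\}$. The gap $0$ corresponds to an addable node, so by (F4) every gap which follows a bead is even. By (F1), $\be_1$ is therefore odd and $C$ contains every odd number in $[\be_a,\be_1]$.

The involution $K_i$ acts on the beads by the permutation $\sigma$ which exchanges $2k$ and $2k+1$ for all $k\geq0$. Since $\sigma$ preserves differences between numbers of equal parity, the even hook lengths are unchanged. The equality $\la=\mu^{+i}$ holds because $\la$ has no addable $i$-node.

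The beads of $\mu$ are $0,2,\dots,2c-2$ and the elements of $\sigma(C)$. The set $\sigma(C)$ lies in the interval $[2\lfloor\be_a/2\rfloor,\be_1]$ and contains all of its even numbers. Hence $\mu_r-\mu_{r+1}\le1$ for $r<a$, the parts after $\mu_a$ are $c-1,\dots,1$, and $\mu_a\ge\la_a-1\ge c+1$. This gives (F1) and the stated values of $a$ and $c$.

Both parities occur in $C$, hence in $\sigma(C)$, so two of the first $a$ parts of $\mu$ are equal. Thus $\mu$ is doubly singular, and its index $b$ is at most $a-1$. The sum of the least even element and the least odd element is the same for $C$ and for $\sigma(C)$. By Lemma \ref{sum}, the least repeated part of $\mu$ equals that of $\la$. This gives (F2).

The addable nodes of $\mu$ outside the first row all correspond to odd gaps. If $c=1$ this finishes the proof. If $c\ge2$, then (F3) says that $\be_1-1,\be_1-3,\dots,\be_1-2c+3$ are gaps of $\la$. These numbers are then the $c-1$ largest beads of $\mu$. So $\mu$ satisfies (F3), and the addable node in its first row corresponds to the odd gap $\be_1$. This gives (F4).
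\end{proof}

The partitions at which this process stops belong to the following class.

\begin{defn}
Let $\la$ have exactly $N\geq 1$ parts, and use $N$ beads. A gap between $\be_N$ and $\be_1$ is an \textsl{inner gap}. We call $\la$ \textsl{basic} if the following hold.
\begin{itemize}
\item[(B1)] All inner gaps have the same parity.
\item[(B2)] Any two beads of opposite parity have sum at least $2N-1$.
\item[(B3)] The largest hook length $\be_1$ is less than $2p$.
\end{itemize}
\end{defn}

\begin{lem}\label{czero}
An FM-partition with $c=0$ and with no hook length divisible by $2p$ is basic.
\end{lem}

\begin{proof}
Here $N=a$. By (F1) every inner gap follows a bead, so (F4) gives (B1). Condition (B2) follows from (F2) and Lemma \ref{sum}.

The numbers $0,\dots,\be_N-1$ are gaps, and $\be_N=\la_a\ge2$. In particular $1,\dots,\be_N$ are hook lengths, so $\be_N<2p$. Suppose that $\be_1\ge2p$. By (B1), one of $2p$ and $2p+1$ is a bead. Since $0$ and $1$ are gaps, there is a hook of length $2p$, a contradiction.
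\end{proof}

A partition without inner gaps is a rectangle. Any other basic partition can be moved towards a rectangle.

\begin{lem}\label{sharp}
Let $\la$ be basic and not a rectangle. Let $\la^\sharp$ be obtained by adding the nodes which correspond to the inner gaps, and let $j$ be their common residue. Then $\la^\sharp$ is basic, and has the same first part and the same number of parts as $\la$. Moreover, one of the following holds.
\begin{enumerate}
\item $(\la^\sharp)^{-j}=\la$.
\item The lowest removable node $A$ of $\la$ is its only removable $j$-node, and $(\la^\sharp)^{-j}=\la-A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\epsilon$ be the parity of the inner gaps. By (B1) each inner gap $y$ follows a bead, and $\la^\sharp$ is obtained by moving that bead from $y-1$ to $y$. The bead $\be_1$ does not move, and every inner gap of $\la^\sharp$ is one of the numbers $y-1$. So (B1) and (B3) hold for $\la^\sharp$.

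Since $\la^\sharp$ differs from $\la$ only by $j$-nodes, $(\la^\sharp)^{-j}=\la^{-j}$. A removable $j$-node of $\la$ corresponds to a bead of parity $\epsilon$ which follows a gap. By (B1) this bead can only be $\be_N$. We divide into cases.

\textbf{Case 1:} \textsl{$\be_N$ has parity $\epsilon$.} Then (2) holds. The least bead of $\la^\sharp$ of parity $\epsilon$ is still $\be_N$, and its beads of the other parity are beads of $\la$. So (B2) is inherited.

\textbf{Case 2:} \textsl{$\be_N$ does not have parity $\epsilon$.} Then (1) holds. The least bead of $\la^\sharp$ of parity $\epsilon$ is $\be_N+1$. Let $x$ be its least bead of the other parity. This is the least bead of $\la$ of that parity which has not moved. If $\la$ has beads of parity $\epsilon$, then $x+1$ is the least of them, and $(\be_N+1)+x\ge2N-1$ by (B2) for $\la$. Otherwise $x=\be_1=\be_N+2(N-1)$, and the inequality is clear.
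\end{proof}

\begin{examp}
Let $p\ge5$. Three Scopes involutions give
\[(8,7,6,5^2,3,2,1)\to(7,6,5^3,2,1)\to(6,5^3,4,1)\to(5^3,4,3).\]
The last partition is basic. Two applications of Lemma \ref{sharp} lead from it to $(5^4,4)$ and then to the square $(5^5)$.
\end{examp}

\section{The Jantzen filtration}

Lemma \ref{ends} carries irreducibility along all the moves of \S3, except for the passage from $\la-A$ to $\la$ in Lemma \ref{sharp}(2). In this section we prove a criterion which deals with that step, and which will also be used for rectangles.

For $\gamma\in\mathbb Z^N$ we define an element $d(\gamma)$ of the Grothendieck group. It is zero if $\gamma$ has a negative entry or two equal entries. Otherwise some permutation $w$ sorts $\gamma$ into the decreasing sequence of beads of a partition $\mu$, and $d(\gamma)=\operatorname{sgn}(w)[S^\mu]$. Given $\la$, indices $r<s$ and $h\in\mathbb Z$, we put
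\[d^{rs}_h=d(\be_1,\dots,\be_r+h,\dots,\be_s-h,\dots,\be_N).\]

Deform $q$ to $\hat q=t-1$ in the discrete valuation ring $F[t]_{(t)}$, and let $\nu(h)$ be the $t$-adic valuation of $1+\hat q+\dots+\hat q^{\,h-1}$. For $0<h<2p$, the number $\nu(h)$ is $1$ if $h$ is even and $0$ if $h$ is odd. The invariant bilinear form on the deformed Specht module defines the \textsl{Jantzen filtration}
\[S^\la=S^\la(0)\supseteq S^\la(1)\supseteq\cdots.\]
Its terms are eventually zero. Each quotient $S^\la(k)/S^\la(k+1)$ inherits a nondegenerate invariant form, and is therefore self-dual.

\begin{thm*}\cite[\S4]{JM1}
With the notation above,
\[\sum_{k\ge1}[S^\la(k)]=\sum_{1\le r<s\le N}\ \sum_{k=1}^{\la_s}\bigl(\nu(h(r,k))-\nu(h(s,k))\bigr)\,d^{rs}_{h(s,k)}.\]
\end{thm*}

At $q=-1$ the classes of the Specht modules satisfy the following relations. They come from the quadratic identity which is familiar from the theory of Schur's $Q$-functions.

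\begin{lem}\label{relation}
If $\be_r+\be_s\ge2N-1$, then $\sum_{h\in\mathbb Z}(-1)^hd^{rs}_h=0$.
\end{lem}

\begin{proof}
The direct sum of the Grothendieck groups of the $\cH_n$ is a commutative ring under induction. By Young's rule, the map which sends the Schur function $s_\mu$ to $[S^\mu]$ is a ring homomorphism. Put $u_k=[S^{(k)}]$, with $u_0=1$ and $u_k=0$ for $k<0$. Since $q=-1$, the trivial and sign representations coincide, so $u_k=[S^{(1^k)}]$ as well. The relation between the complete and the elementary symmetric functions becomes
\begin{equation}\label{quad}
\sum_{k\in\mathbb Z}(-1)^ku_ku_{m-k}=0\qquad\text{for }m>0.
\end{equation}
By the Jacobi--Trudi formula, $d(\gamma)=\det(u_{\gamma_k-N+l})_{1\le k,l\le N}$ for every $\gamma\in\mathbb Z^N$. Expand this determinant for $d^{rs}_h$, multiply by $(-1)^h$ and sum over $h$. Each of the $N!$ terms then has a factor
\[\sum_{h\in\mathbb Z}(-1)^hu_{\be_r+h-x}\,u_{\be_s-h-y},\]
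where $x$ and $y$ are distinct elements of $\{0,\dots,N-1\}$. As $x+y\le2N-3<\be_r+\be_s$, this factor is zero by \eqref{quad}.
\end{proof}

\begin{lem}\label{jantzen}
Let $\la$ be basic, and let $M$ be the number of pairs $r<s$ for which $\be_r-\be_s$ is odd. Then
\[\sum_{k\ge1}[S^\la(k)]=M\,[S^\la].\]
\end{lem}

\begin{proof}
Fix $r<s$ and put $m=\be_r-\be_s$. We have $h(r,k)=h(s,k)+m$, and by (B3) all hook lengths are less than $2p$. So the pair $(r,s)$ contributes nothing to the sum formula if $m$ is even.

Let $m$ be odd. The numbers $h(s,k)$ are the integers $h\ge1$ for which $\be_s-h$ is a gap, and $d^{rs}_h=0$ for all other $h\ge1$. Hence the pair contributes
\[-\sum_{h\ge1}(-1)^hd^{rs}_h.\]

If $-m<h<0$, then $\be_r+h$ and $\be_s-h$ lie strictly between $\be_s$ and $\be_r$ and have opposite parity. By (B1) one of them is a bead, so $d^{rs}_h=0$. Next, exchanging the two entries gives $d^{rs}_{-m-h}=-d^{rs}_h$. Since $m$ is odd, the substitution $h\mapsto-m-h$ preserves $(-1)^hd^{rs}_h$. By (B2) and Lemma \ref{relation} we get
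\[0=\sum_{h\in\mathbb Z}(-1)^hd^{rs}_h=2\sum_{h\ge0}(-1)^hd^{rs}_h.\]
The Grothendieck group is torsion-free, so the contribution of the pair is $d^{rs}_0=[S^\la]$.
\end{proof}

\begin{prop}\label{criterion}
Let $\la$ be basic. Suppose that the head or the socle of $S^\la$ is a simple module $D$, and that $[S^\la:D]=1$. Then $S^\la$ is irreducible.
\end{prop}

\begin{proof}
Comparing multiplicities in Lemma \ref{jantzen}, we see that $D$ is a composition factor of $S^\la(M)$ but not of $S^\la(M+1)$.

If $D$ is the head, then $S^\la(M)$ is not contained in the radical, so $S^\la(M)=S^\la$. Lemma \ref{jantzen} then forces $S^\la(M+1)=0$. If $D$ is the socle, then $S^\la(M+1)=0$, and Lemma \ref{jantzen} forces $S^\la(M)=S^\la$.

In both cases $S^\la$ is a single layer of its filtration, so it is self-dual. Its head and its socle are therefore both isomorphic to $D$. Since $D$ occurs only once, $S^\la=D$.
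\end{proof}

\section{Irreducible Specht modules}

We verify the hypothesis of Proposition \ref{criterion} in two situations. The first is that of Lemma \ref{sharp}(2).

\begin{lem}\label{onenode}
Let $A$ be the lowest removable node of $\la$. Suppose that no other removable node has the same residue, and that $S^{\la-A}$ is irreducible. Then the socle of $S^\la$ is simple and has multiplicity one in $S^\la$.
\end{lem}

\begin{proof}
Put $\mu=\la'$. The node $A'$ conjugate to $A$ is the highest removable node of $\mu$, and is the only one of its residue $j$. By (S2)--(S4), the module $e_jS^\mu\cong S^{\mu-A'}$ is simple and contains the generator $z_\mu$. Since it is simple, exactly one composition factor $D$ of $S^\mu$, counted with multiplicity, has $e_jD\ne0$. Since it contains a generator, every simple quotient of $S^\mu$ has this property. So $S^\mu$ has a simple head of multiplicity one, and we conclude by (S2).
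\end{proof}

The second situation is that of a rectangle, where we use quantum Schur--Weyl duality. Let $U$ be the divided power form of $U_v(\mathfrak{gl}_N)$ over $F$, with $v^2=-1$. Let $V$ be its natural module and $\det$ its one-dimensional determinant module. For a partition $\kappa$ with at most $N$ parts, let $\Delta(\kappa)$ and $T(\kappa)$ be the Weyl module and the indecomposable tilting module of highest weight $\kappa$. We need the following standard facts; see \cite{DPS} and \cite[Chapters 3 and 4]{Do}.
\begin{itemize}
\item[(T1)] Tensor products of tilting modules are tilting. In particular, $T(\kappa+\mu)$ is a direct summand of $T(\kappa)\otimes T(\mu)$.
\item[(T2)] The map $\cH_n\to E=\End_U(V^{\otimes n})$ is surjective. If $\la$ is a partition of $n$ with at most $N$ parts, then $\Hom_U(\Delta(\la),V^{\otimes n})\cong S^\la$.
\item[(T3)] The indecomposable summands of $V^{\otimes n}$ are the $T(\kappa)$ for the strict partitions $\kappa$ of $n$ with at most $N$ parts. If $\pi_\kappa\in E$ is a projection onto such a summand, then $\dim\pi_\kappa W=[W:D^\kappa]$ for every finite-dimensional $E$-module $W$.
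\item[(T4)] For $\delta=(N-1,\dots,1,0)$, the Steinberg module $St=T(\delta)$ is simple.
\end{itemize}
Factoring maps through $St\otimes St^*$, as we do below, is a standard device in the theory of tilting modules.

\begin{prop}\label{rectangle}
If $K+N-1<2p$, then $S^{(K^N)}$ is irreducible.
\end{prop}

\begin{proof}
We use induction on $n=KN$. By (S2) we may assume that $K\ge N$, and the case $N=1$ is trivial. Then $(K^N)$ is basic. By Proposition \ref{criterion}, it suffices to show that $S=S^{(K^N)}$ has a simple head of multiplicity one.

\textbf{Step 1:} \textsl{If $D^\kappa$ is a quotient of $S$, then $\kappa$ has at least $N-1$ parts.}

Applying (S3) $N$ times, we remove the last column of the rectangle. Thus $S$ is generated by an $\cH_{n-N}$-submodule isomorphic to $S^{((K-1)^N)}$. This submodule is irreducible by induction, so it embeds in the restriction of $D^\kappa$. The diagram of $((K-1)^N)$ contains that of $\delta$. Hence $D^\delta$ is a composition factor of the restriction of $D^\kappa$, and so of $S^\kappa$, to $\cH_{|\delta|}$. It is therefore a composition factor of $S^\mu$ for some $\mu$ whose diagram is contained in that of $\kappa$. By (S1), $\mu$ has at least $N-1$ parts, and so does $\kappa$.

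\textbf{Step 2:} \textsl{There is an idempotent $\pi\in E$ with $\dim\pi S=1$.}

Put $L=\det^{\otimes K}=\Delta((K^N))$, so that $S=\Hom_U(L,V^{\otimes n})$. Let $St^*$ be the dual of $St$, with coevaluation $\eta:F\to St\otimes St^*$, and put
\[X=St\otimes St^*\otimes L,\qquad \xi=\eta\otimes1_L:L\to X.\]
The module $St^*\otimes L$ is simple, of highest weight $(K,K-1,\dots,K-N+1)$. It is thus isomorphic to the tilting module $St\otimes\det^{\otimes(K-N+1)}$. Its highest weight is strict, as is $\delta$. By (T3), both $St$ and $St^*\otimes L$ are summands of tensor powers of $V$, so $X$ is a summand of $V^{\otimes n}$. Let $\pi$ be a projection onto it. Then
\[\pi S=\Hom_U(L,X)\cong\End_U(St)\]
is one-dimensional, and is spanned by $\xi$.

\textbf{Step 3:} \textsl{The element $\xi$ generates $S$.}

Let $\kappa$ be a strict partition of $n$ with $N-1$ or $N$ parts. Then $\kappa-\delta$ is a partition, and $T(\kappa)$ is a summand of $St\otimes Y$, where $Y=T(\kappa-\delta)$. By adjunction, every homomorphism $L\to St\otimes Y$ has the form $(1_{St}\otimes g)\circ\xi$ for some $g:St^*\otimes L\to Y$. So every homomorphism $L\to T(\kappa)$ factors through $\xi$, which means that $\pi_\kappa S\subseteq E\xi$.

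By (T3), all composition factors of $S/E\xi$ are labeled by partitions with at most $N-2$ parts. By Step 1, $S/E\xi$ has no simple quotient. Hence $S=E\xi$.

By Step 2, exactly one composition factor $D$ of $S$, counted with multiplicity, has $\pi D\ne0$. By Step 3, every simple quotient of $S$ has this property. So the head of $S$ is simple and has multiplicity one.
\end{proof}

\begin{prop}\label{basic}
If $\la$ is basic, then $S^\la$ is irreducible.
\end{prop}

\begin{proof}
Let $\la$ have $N$ parts. We use induction on $N\la_1-|\la|$. If this number is zero, we apply Proposition \ref{rectangle}. Otherwise $S^{\la^\sharp}$ is irreducible by Lemma \ref{sharp} and induction. By Lemma \ref{ends}, so is the Specht module labeled by $(\la^\sharp)^{-j}$. In case (1) of Lemma \ref{sharp}, this module is $S^\la$. In case (2) it is $S^{\la-A}$, and $S^\la$ is irreducible by Lemma \ref{onenode} and Proposition \ref{criterion}.
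\end{proof}

It remains to see that the condition on hook lengths is necessary. The idea of passing through a complex root of unity of order $2p$ is taken from \cite{F3}. Specht modules are defined over $\mathbb Z[q,q^{-1}]$ and commute with base change. A proper nonzero submodule over the fraction field of a discrete valuation ring meets the Specht lattice in a pure sublattice,  so reducibility is preserved on passing to the residue field.

\begin{lem}\label{necessary}
Let $p$ be finite, and let $\la$ be an FM-partition with a hook length divisible by $2p$. Then $S^\la$ is reducible.
\end{lem}

\begin{proof}
Suppose that $2p$ divides $h(r,k)$. The last $c$ rows form a staircase and have odd hook lengths, so $r\le a$. Columns $c+1$ and $c+2$ both have length $a$, so row $r$ contains two hook lengths which differ by one.

If $k\le\la_b$, then $h(b,k)$ and $h(b+1,k)$ differ by one. If $k>\la_b$, then $k$ is a part of $\la$ by (F1), and column $k$ contains the hook length $1$.

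Thus Theorem \ref{JMthm} applies with $e=2p$. A primitive $2p$-th root of unity reduces to $-1$ modulo a prime above $p$, so $S^\la$ is reducible over $F$.
\end{proof}

\begin{thm}\label{main}
Let $\la$ be doubly singular. Then $S^\la$ is irreducible if and only if $\la$ or $\la'$ is an FM-partition and no hook length of $\la$ is divisible by $2p$.
\end{thm}

\begin{proof}
If neither $\la$ nor $\la'$ is an FM-partition, then $S^\la$ is reducible over $\mathbb Q$ by Theorem \ref{FLthm}, and hence over $F$. By (S2) we may therefore assume that $\la$ is an FM-partition. If it has a hook length divisible by $2p$, we apply Lemma \ref{necessary}.

Suppose that it has none. We use induction on $c$. If $c=0$, then $S^\la$ is irreducible by Lemma \ref{czero} and Proposition \ref{basic}. If $c>0$, the partition $\mu$ of Lemma \ref{scopes} satisfies the same hypotheses, with $c-1$ in place of $c$. So $S^\mu$ is irreducible. Since $\la=\mu^{+i}$, Lemma \ref{ends} shows that $S^\la$ is irreducible.
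\end{proof}

\section{A sharp bound in positive characteristic}

Let $p$ be finite. By following the Scopes involutions backwards, we can determine the best possible bound in the finiteness theorem of \cite{F3}.

\begin{thm}
Let $\la$ be doubly singular, with $S^\la$ irreducible. Then
\[|\la|\le2p^2-3p+2.\]
Equality holds for exactly one such partition, namely
\[\rho_p=(2p-2,\,2p-3,\dots,p+1,\,p,\,p,\,p-2,\dots,2,\,1),\]
which is obtained by adding the node $(p,p)$ to the staircase with $2p-2$ rows.
\end{thm}

\begin{proof}
Since $\rho_p$ is self-conjugate, we may assume by Theorem \ref{main} that $\la$ is an FM-partition. Applying Lemma \ref{scopes} $c$ times and then Lemma \ref{czero}, we reach a basic partition $\tau$ with $a$ parts. By (B3), $\tau_1\le2p-a$.

We recover $\la$ from $\tau$ in $c$ steps, each of which adds a set of addable nodes. Induction on the number of steps gives
\begin{equation}\label{rows}
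\la_r\le\tau_1+\max(c+1-r,\,0)\qquad\text{for all }r.
\end{equation}
By (F2) and (F3) we have $c\le b\le a-1$. Therefore
\[c+2\le\la_a\le\tau_1\le2p-a\le2p-c-1,\]
so that $c\le p-2$. Summing \eqref{rows} over $r\le a$ and adding the last $c$ parts, we obtain
\[|\la|\le a(2p-a)+c(c+1)\le p^2+(p-2)(p-1)=2p^2-3p+2.\]
Equality requires $a=\tau_1=p$ and $c=p-2$, with equality in \eqref{rows} for $r\le a$. These conditions say that $\la=\rho_p$.

Conversely, $\rho_p$ is an FM-partition with $a=p$, $b=p-1$ and $c=p-2$, since all its addable nodes $(r,k)$ satisfy $r+k=2p$. Its hook lengths outside row $p$ and column $p$ are those of the staircase, and so are odd. The remaining ones are at most $2p-2$. By Theorem \ref{main}, $S^{\rho_p}$ is irreducible.
\end{proof}

\begin{examp}
For $p=2$ we recover the single partition $\rho_2=(2^2)$ of \cite{JM2}. For $p=3$ the doubly singular partitions with irreducible Specht modules are
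\begin{gather*}
(2^2),\quad(3^2),\quad(2^3),\quad(3^2,1),\quad(3,2^2),\\
(4^2),\quad(2^4),\quad(3^2,2),\quad(3^3),\quad\rho_3=(4,3^2,1).
\end{gather*}
\end{examp}

\begin{thebibliography}{DPS}

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Representations of the symmetric group which are irreducible over subgroups}, J. Reine Angew. Math. \textbf{530} (2001), 145--190.

\bibitem[CR]{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008), 245--298.

\bibitem[DJ1]{DJ1} R. Dipper and G. James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. \textbf{52} (1986), 20--52.

\bibitem[DJ2]{DJ2} R. Dipper and G. James, \emph{Blocks and idempotents of Hecke algebras of general linear groups}, Proc. London Math. Soc. \textbf{54} (1987), 57--82.

\bibitem[Do]{Do} S. Donkin, \emph{The $q$-Schur Algebra}, London Math. Soc. Lecture Note Series 253, Cambridge University Press, 1998.

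\bibitem[DPS]{DPS} J. Du, B. Parshall and L. Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. \textbf{195} (1998), 321--352.

\bibitem[F1]{F1} M. Fayers, \emph{Reducible Specht modules}, J. Algebra \textbf{280} (2004), 500--504.

\bibitem[F2]{F2} M. Fayers, \emph{Irreducible Specht modules for Hecke algebras of type A}, Adv. Math. \textbf{193} (2005), 438--452.

\bibitem[F3]{F3} M. Fayers, \emph{On the irreducible Specht modules for Iwahori--Hecke algebras of type A with $q=-1$}, J. Algebra \textbf{323} (2010), 1839--1844.

\bibitem[FL1]{FL1} M. Fayers and S. Lyle, \emph{Some reducible Specht modules for Iwahori--Hecke algebras of type A with $q=-1$}, J. Algebra \textbf{321} (2009), 912--933.

\bibitem[FL2]{FL2} M. Fayers and S. Lyle, \emph{The reducible Specht modules for the Hecke algebra $\cH_{\mathbb C,-1}(\mathfrak S_n)$}, J. Algebraic Combin. \textbf{37} (2013), 201--241.

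\bibitem[G]{G} I. Grojnowski, \emph{Affine $\mathfrak{sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras}, arXiv:math/9907129.

\bibitem[JM1]{JM1} G. James and A. Mathas, \emph{A $q$-analogue of the Jantzen--Schaper theorem}, Proc. London Math. Soc. \textbf{74} (1997), 241--274.

\bibitem[JM2]{JM2} G. James and A. Mathas, \emph{The irreducible Specht modules in characteristic $2$}, Bull. London Math. Soc. \textbf{31} (1999), 457--462.

\bibitem[LS]{LS} R. Leabovich and M. Schaps, \emph{Crossover Morita equivalences of spin blocks of the symmetric and alternating groups}, arXiv preprint, 2009.

\bibitem[L1]{L1} S. Lyle, \emph{Some reducible Specht modules}, J. Algebra \textbf{269} (2003), 536--543.

\bibitem[L2]{L2} S. Lyle, \emph{Some $q$-analogues of the Carter--Payne theorem}, J. Reine Angew. Math. \textbf{608} (2007), 93--121.

\bibitem[M]{M} A. Mathas, \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, University Lecture Series 15, Amer. Math. Soc., 1999.

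\bibitem[Sc]{Sc} J. Scopes, \emph{Cartan matrices and Morita equivalence for blocks of the symmetric groups}, J. Algebra \textbf{142} (1991), 441--455.

\end{thebibliography}

\end{document}
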